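\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1.35in,top=1.35in,bottom=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}

\title[Hilbert's fourteenth problem over the integers]{Hilbert's fourteenth problem for polynomial automorphisms over the integers}
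\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integers $n$ for which every group of automorphisms of $\Z[x_1,\ldots,x_n]$ has a finitely generated ring of invariants: this happens exactly when $n\leq 3$. In four variables we exhibit a triangular automorphism, the exponential of a locally nilpotent derivation, whose ring of invariants is not Noetherian, although the corresponding action of the additive group has a polynomial ring of invariants over every field. The construction works over any domain of characteristic zero that is not a field. In three variables, the main step is to show that a toric surface subalgebra of a polynomial ring over a number field has a finitely generated ring of elements with integral coefficients. This is done by comparing valuations through Galois orbits of ultrametric balls.
\end{abstract}

\maketitle

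\tableofcontents

\section{Introduction}\label{sec:intro}

Hilbert's fourteenth problem asks whether certain subalgebras of polynomial rings, and first of all rings of invariants, are finitely generated. Hilbert posed it both over a field and, as an arithmetic refinement, for polynomials with integer coefficients \cite{Hilbert}. This paper deals with the arithmetic problem for rings of invariants: \emph{for which $n$ is $\Z[x_1,\ldots,x_n]^\Gamma$ a finitely generated ring for every group $\Gamma$ of automorphisms of $\Z[x_1,\ldots,x_n]$?}

The answer is easily seen to be positive for $n\leq2$. It is negative for $n\geq5$, because the counterexample of Daigle and Freudenburg over $\Q$ \cite{DF} is defined over $\Z$. As far as we know, the cases $n=3$ and $n=4$ were both undecided, and the known results over fields settle neither. For $n=3$ an infinite group may have a ring of invariants of Krull dimension three, which is out of the range of Zariski's finiteness theorem \cite{Zariski}. For $n=4$ there is no known counterexample over $\Q$ to start from (see \cite[\S1]{Kuroda}). We settle both cases.

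\subsection*{Main results}

The first result is a counterexample in four variables.

\begin{ThmIntro}\label{thmA}
Let $R$ be a domain of characteristic zero and let $\pi\in R$ be a nonzero nonunit, for instance $R=\Z$ and $\pi$ a prime. Put $h=X(X-1)\bigl((t+\pi)^3X+t^2\bigr)$. Then the kernel of the triangular $R$-derivation
$$D=\pi^8\frac{\partial}{\partial X}-t(t+\pi)\frac{\partial}{\partial Y}-\frac{\partial h}{\partial X}\,\frac{\partial}{\partial Z}$$
of $R[t,X,Y,Z]$ is not Noetherian. Moreover, $\exp D$ is an automorphism of $R[t,X,Y,Z]$, and its ring of invariants is $\ker D$.
\end{ThmIntro}

\noindent See Lemma \ref{kernel} and Theorem \ref{main counterexample}, in which $t$ and $t+\pi$ are replaced by an arbitrary regular sequence of length two.

In three variables no counterexample exists, whatever the group.

\begin{ThmIntro}\label{thmB}
For every group $\Gamma$ of automorphisms of $\Z[x,y,z]$, the ring $\Z[x,y,z]^\Gamma$ is finitely generated.
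\end{ThmIntro}

\noindent See \S\ref{proof B}. The arithmetic part of the proof is Theorem \ref{toric global}. The two results together give the following answer.

\begin{CorIntro}\label{corC}
For $n\geq1$, the following conditions are equivalent.
\begin{enumerate}
\item[\upshape (a)] $n\leq3$.
\item[\upshape (b)] Every group of automorphisms of $\Z[x_1,\ldots,x_n]$ has a finitely generated ring of invariants.
\item[\upshape (c)] Every locally nilpotent derivation of $\Z[x_1,\ldots,x_n]$ has a finitely generated kernel.
\end{enumerate}
\end{CorIntro}

\medskip\noindent\textbf{Example.} Take $R=\Z$ and $\pi=2$. The automorphism of Theorem \ref{thmA} fixes $t$ and is given by
$$X\mapsto X+256,\qquad Y\mapsto Y-t(t+2),\qquad Z\mapsto Z-\frac{h(t,X+256)-h(t,X)}{256}.$$
Its ring of invariants is
$$\Z[t,X,Y,Z]\cap\Q\bigl[\,t,\ t(t+2)X+256\,Y,\ h+256\,Z\,\bigr].$$
This ring is not Noetherian, but it becomes a polynomial ring when $2$ is inverted. The failure is not visible on any fiber: over every field, including those of characteristic $2$, the action of $\Ga$ defined by $D$ has a polynomial ring of invariants (Remark \ref{fibers}).

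\subsection*{Context and previous work}

\emph{Invariants over a field.} Nagata found the first counterexample \cite{Nagata}. In characteristic zero, the number of variables was lowered to seven by Roberts \cite{Roberts}, to six by Freudenburg \cite{Freudenburg} and to five by Daigle and Freudenburg \cite{DF}. These last three examples depend on the characteristic: their analogues in characteristic $p$ are finitely generated \cite{Kurano,DM}. Kuroda has counterexamples to the field-theoretic form of the problem in three variables, but they are not rings of invariants of polynomial automorphisms; see \cite{Kuroda}. We prove nothing here about four variables over a field.

\emph{Invariants over a ring.} For reductive group schemes, finite generation holds over $\Z$ by work of Seshadri \cite{Seshadri} and of Franjou and van der Kallen \cite{FvdK}. For the additive group, the results closest to ours concern base rings containing $\Q$. The derivation of \cite{DF} can be read as a derivation in four variables over $\Q[x]$. Bhatwadekar and Daigle \cite{BD} proved that, for a Noetherian domain $R\supseteq\Q$, all locally nilpotent $R$-derivations of $R[X,Y,Z]$ have finitely generated kernels if and only if $R$ is a field or a Dedekind domain. Our results need no rational numbers in the base ring, and Theorem \ref{thmB} covers arbitrary groups.

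\emph{Methods.} The plan of the proof of Theorem \ref{thmA} goes back to Roberts: one finds invariants of unbounded degree with a fixed leading coefficient, and shows that this coefficient cannot be improved to a unit. The recursive choice of the lower coefficients is close to an argument of Kuroda \cite[\S2]{Kuroda}. What is different is the obstruction, which has to survive in residue characteristic $p$. We arrange that along one curve of the base the invariants restrict to polynomials in $X^2(X-1)$, and along a second curve to polynomials in $X(X-1)$. These two polynomials have no common composite in any characteristic, by an argument of Beals, Wetherell and Zieve \cite{BWZ}. Hence the invariants restrict to constants where the curves meet.

For Theorem \ref{thmB} we use the fact that comparing valuations on a polynomial ring in one variable amounts to comparing Galois orbits of balls. This is due to Alexandru, Popescu and Zaharescu \cite{APZ} over an algebraically closed field; for the version with Galois orbits over $\Q_p$, see Chang and Peruginelli \cite[\S4.2]{CP}. We prove the variant that we need in Lemma \ref{one polynomial}. The geometric inputs are a theorem of Chakraborty, Gurjar and Miyanishi \cite{CGM} and the linearization of $\C^*$-actions on $\C^3$ \cite{KKMR,KR}.

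\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:four} contains the counterexample; it is elementary and independent of the later sections. Section \ref{sec:balls} proves the comparison lemma for valuations. In Section \ref{sec:toric} we apply it to toric subalgebras, first over a discrete valuation ring and then over a Dedekind domain. Section \ref{sec:three} deduces Theorem \ref{thmB} and Corollary \ref{corC}.

\section{Preliminaries}\label{sec:prelim}

All rings are commutative, and $\bx$ stands for $x_1,\ldots,x_n$. We recall four theorems on subrings of polynomial rings (\S\ref{quoted}), and some standard facts on regular sequences (\S\ref{regular}) and on Gauss valuations (\S\ref{gauss}).

\subsection{Subrings of polynomial rings}\label{quoted}

A subring $S$ of a domain $B$ is \emph{factorially closed} if $a,b\in B$ and $ab\in S\setminus\{0\}$ imply $a,b\in S$.

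\begin{Thm}\label{known}
The following statements hold.
\begin{enumerate}
\item[\upshape (1)] {\upshape(Noether)} The ring of invariants of a finite group acting on a finitely generated $\Z$-algebra is finitely generated.
\item[\upshape (2)] {\upshape\cite{Zaks}} If $k$ is a field, every normal $k$-subalgebra of $k[\bx]$ of transcendence degree one is of the form $k[f]$.
\item[\upshape (3)] {\upshape\cite{CGM}} Every factorially closed $\C$-subalgebra of $\C[x,y,z]$ is a polynomial ring over $\C$.
\item[\upshape (4)] {\upshape\cite{KKMR,KR}} For every $\Z$-grading of the $\C$-algebra $\C[x,y,z]$, there are three homogeneous elements which generate it.
\end{enumerate}
\end{Thm}

\subsection{Regular sequences of length two}\label{regular}

Let $\Lambda$ be a domain and let $u,v$ be a regular sequence in $\Lambda$; this includes the condition $(u,v)\neq\Lambda$. Then $v,u$ is also a regular sequence, and
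\begin{equation}\label{intersection}
\Lambda[1/u]\cap\Lambda[1/v]=\Lambda .
\end{equation}
Put $w=u/v$ and $O=\Lambda[w,w^{-1}]$. Since $\Lambda[w]\cong\Lambda[W]/(vW-u)$, we have
\begin{equation}\label{exceptional}
uO=vO\qquad\text{and}\qquad O/uO\cong\bigl(\Lambda/(u,v)\bigr)[W,W^{-1}]\neq0 .
\end{equation}

\subsection{Gauss valuations}\label{gauss}

Let $V$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. The \emph{Gauss valuation} of $K(\bx)$ assigns to a polynomial the least valuation of its coefficients. Its value group is $\Z$, its residue field is $\kappa(\bx)$, and its valuation ring meets $K[\bx]$ in $V[\bx]$. If $t\in V[\bx]$ is nonconstant modulo $\pi$, then the Gauss valuation of $K(\bx)$ restricts to the Gauss valuation of $K(t)$.

The completion of $K[t]$ for the Gauss valuation is the Tate algebra $\widehat K\langle t\rangle$. It is a principal ideal domain, in which a polynomial of degree one is either a unit or a prime element \cite{BGR}. Suppose that $t\in V[s]$ has degree $\ell\geq1$ modulo $\pi$. Then $1,s,\ldots,s^{\ell-1}$ is a basis of $\kappa[s]$ over $\kappa[\bar t\,]$. By completeness, it is also a basis of $\widehat K\langle s\rangle$ over $\widehat K\langle t\rangle$, and of the completion of $K(s)$ over the completion of $K(t)$.

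\section{A non-Noetherian ring of invariants}\label{sec:four}

In this section we prove Theorem \ref{thmA}. We restrict the invariants to the line $Y=Z=0$ and show that they become constant modulo $(u,v)$ (\S\ref{obstruction}). We then construct invariants whose restrictions have unbounded degree and leading coefficient $u^2$ (\S\ref{construction}). These two facts are incompatible with the Noetherian property (\S\ref{conclusion}).

Throughout the section, $\Lambda$ is a domain of characteristic zero, $u,v$ is a regular sequence in $\Lambda$, and $w$ and $O$ are as in \S\ref{regular}. We set
$$\pi=v-u,\qquad h_1=X^2(X-1),\qquad h_2=X(X-1),\qquad h=v^3h_1+u^2h_2 .$$
Note that $\pi\neq0$. On $B=\Lambda[X,Y,Z]$ we consider the $\Lambda$-derivation
$$D=\pi^8\frac{\partial}{\partial X}-uv\frac{\partial}{\partial Y}-h'(X)\frac{\partial}{\partial Z},$$
and we put
$$A=\ker D,\qquad G=uvX+\pi^8Y,\qquad H=h(X)+\pi^8Z .$$
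Theorem \ref{thmA} is the case $\Lambda=R[t]$, $u=t$, $v=t+\pi$.

\begin{Lem}\label{kernel}
We have $A=B\cap\Lambda[1/\pi][G,H]$. The formulas
\begin{equation}\label{action}
X\mapsto X+\pi^8\tau,\qquad Y\mapsto Y-uv\tau,\qquad Z\mapsto Z-\frac{h(X+\pi^8\tau)-h(X)}{\pi^8}
\end{equation}
define an action $\exp(\tau D)$ of $\Ga$ on $B$, and $A$ is the ring of invariants of the automorphism $\exp D$.
\end{Lem}

\begin{proof}
We have $B[1/\pi]=\Lambda[1/\pi][X,G,H]$ and $D(G)=D(H)=0$. In the coordinates $X,G,H$, the derivation is $\pi^8\partial/\partial X$, and \eqref{action} is the translation of $X$ by $\pi^8\tau$. The right-hand sides of \eqref{action} lie in $B[\tau]$. As the characteristic is zero, both the kernel of $D$ and the invariants of $\exp D$ in $B[1/\pi]$ are equal to $\Lambda[1/\pi][G,H]$.
\end{proof}

Let $\rho\colon B\to\Lambda[X]$ be the $\Lambda[X]$-homomorphism with $\rho(Y)=\rho(Z)=0$. Then $\rho(G)=uvX$ and $\rho(H)=h$.

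\subsection{Invariants modulo $(u,v)$}\label{obstruction}

Over a field, the next lemma is a special case of \cite[Theorem 1.2]{BWZ}.

\begin{Lem}\label{no composite}
For every ring $k$, we have $k[h_1]\cap k[h_2]=k$ in $k[X]$.
\end{Lem}

\begin{proof}
Suppose that $f=g_1(h_1)=g_2(h_2)$ is not constant. Since $h_1(0)=h_2(0)=0$, after subtracting $f(0)$ we may assume that $g_1(0)=g_2(0)=0$. Let $m_i\geq1$ be the least exponent occurring in $g_i$. In powers of $X$, the lowest terms of $h_1$ and $h_2$ are $-X^2$ and $-X$. Comparing the lowest terms of $g_1(h_1)$ and $g_2(h_2)$, we get $2m_1=m_2$. In powers of $X-1$, the lowest terms of $h_1$ and $h_2$ are both $X-1$, so that $m_1=m_2$. This is a contradiction.
\end{proof}

\begin{Prop}\label{constant}
For every $F\in A$, the image of $\rho(F)$ in $\bigl(\Lambda/(u,v)\bigr)[X]$ is a constant.
\end{Prop}

\begin{proof}
By Lemma \ref{kernel}, $\rho(F)\in\Lambda[X]\cap\Lambda[1/\pi][uvX,h]$. Put $\Lambda_1=\Lambda/(u)$. Modulo $u$ we have $\pi\equiv v$, $uvX\equiv0$ and $h\equiv v^3h_1$, and $v$ is not a zero divisor of $\Lambda_1$. Hence the image of $\rho(F)$ modulo $u$ lies in
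$$\Lambda_1[X]\cap\Lambda_1[1/v][h_1]=\Lambda_1[h_1].$$
The equality holds because the polynomials $X^jh_1^i$, with $0\leq j\leq2$ and $i\geq0$, form a basis of the polynomial ring in $X$ over any ring. In the same way, modulo $v$ we have $\pi\equiv-u$ and $h\equiv u^2h_2$, so the image of $\rho(F)$ lies in $(\Lambda/(v))[h_2]$. Now apply Lemma \ref{no composite} with $k=\Lambda/(u,v)$.
\end{proof}

\subsection{Invariants of large degree}\label{construction}

We use one more invariant. The polynomial
$$P(T)=u^3v^2\,h\Bigl(\frac{T}{uv}\Bigr)=T(T-uv)(v^2T+u^3)$$
has coefficients in $\Lambda$. Modulo $\pi^8B$ we have $P(G)\equiv P(uvX)=u^3v^2h(X)\equiv u^3v^2H$. Therefore
$$e=\frac{u^3v^2H-P(G)}{\pi^8}$$
belongs to $B$, hence to $A$, and $\rho(e)=0$. Put $\xi=G/(uv)$. We extend $\rho$ to $B[1/uv]$, so that $\rho(\xi)=X$. The definition of $e$ reads
\begin{equation}\label{H relation}
H=v^3h_1(\xi)+u^2h_2(\xi)+\frac{\pi^8e}{u^3v^2}.
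\end{equation}

\begin{Prop}\label{large degree}
For every even $d\geq2$, there is $F_d\in A$ such that $u^{-2}\rho(F_d)$ is a monic polynomial of degree $d$ in $O[X]$.
\end{Prop}

\begin{proof}
Let $E=\Lambda[e]\subseteq A$ and $O'=E[w,w^{-1}]$, so that $\rho(O')=O$. Define
$$z_1(T)=h_1(T)+\frac{\pi^8e}{u^3v^5},\qquad z_2(T)=h_2(T)+\frac{\pi^8e}{u^5v^2}.$$
Since $\pi=v(1-w)$ and $u=vw$, we have
$$\frac{\pi^8}{u^3v^5}=\frac{(1-w)^8}{w^3},\qquad \frac{\pi^8}{u^5v^2}=\frac{v(1-w)^8}{w^5}.$$
Thus $z_1$ and $z_2$ are monic polynomials in $O'[T]$, of degrees $3$ and $2$.

We have $u\xi=G/v\in A[1/v]$ and $v\xi=G/u\in A[1/u]$. It follows that $u^2h_2(\xi)\in A[1/v]$ and $v^3h_1(\xi)\in A[1/u]$. By \eqref{H relation},
\begin{equation}\label{z regular}
z_1(\xi)=\frac{H-u^2h_2(\xi)}{v^3}\in A[1/v],\qquad z_2(\xi)=\frac{H-v^3h_1(\xi)}{u^2}\in A[1/u].
\end{equation}
For $m\geq0$, define two monic polynomials of degree $m$ in $O'[T]$ by
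\begin{align*}
b_m&=T^jz_1^{\,i},\qquad\text{where } m=3i+j \text{ and } 0\leq j\leq2,\\
c_m&=T^jz_2^{\,i},\qquad\text{where } m=2i+j \text{ and } 0\leq j\leq1.
\end{align*}
By \eqref{z regular}, $u^2b_m(\xi)\in A[1/v]$ and $vc_m(\xi)\in A[1/u]$ for all $m$. Moreover, $c_m(\xi)\in A[1/u]$ if $m$ is even. Let
$$M_1=\sum_{m<d}u^2E[w]\,b_m,\qquad M_2=\sum_{m<d}uv\,E[w^{-1}]\,c_m .$$
Both are contained in $u^2O'[T]$. The substitution $T\mapsto\xi$ sends $M_1$ into $A[1/v]$ and $M_2$ into $A[1/u]$.

We claim that every polynomial in $u^2O'[T]$ of degree $m<d$ lies in $M_1+M_2$. Since $u^2w^{-1}=uv$, we have
$$u^2O'=u^2E[w]+uv\,E[w^{-1}].$$
Write the leading coefficient of the polynomial as $\alpha+\beta$ according to this decomposition. Subtracting $\alpha b_m+\beta c_m$ leaves a polynomial in $u^2O'[T]$ of smaller degree, and the claim follows by induction.

Since $b_d-c_d$ has degree less than $d$, we can write $u^2(b_d-c_d)=\mu_1+\mu_2$ with $\mu_i\in M_i$. Put
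$$\Phi=u^2b_d-\mu_1=u^2c_d+\mu_2,\qquad F_d=\Phi(\xi).$$
The first expression gives $F_d\in A[1/v]$. As $d$ is even, the second gives $F_d\in A[1/u]$. By \eqref{intersection}, $F_d\in B$, and so $F_d\in A$. Finally, $u^{-2}\Phi$ is monic of degree $d$ over $O'$, and $\rho(F_d)$ is obtained from $\Phi$ by applying $\rho$ to the coefficients and replacing $T$ by $X$.
\end{proof}

\subsection{Failure of the Noetherian property}\label{conclusion}

\begin{Thm}\label{main counterexample}
The ring $A$ is not Noetherian.
\end{Thm}

\begin{proof}
Since $\rho(A)\subseteq\Lambda[X]$, the set $\fa=\{F\in A\mid\rho(F)\in u^2O[X]\}$ is an ideal of $A$. For $F\in\fa$, let $\theta(F)$ be the image of $u^{-2}\rho(F)$ in $(O/uO)[X]$. The map $\theta$ is additive. For $a\in A$ we have $\theta(aF)=\bar a\,\theta(F)$, where $\bar a$ is the image of $\rho(a)$ in $(O/uO)[X]$. By Proposition \ref{constant} and \eqref{exceptional}, $\bar a$ is a constant.

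If $\fa$ were finitely generated, the polynomials $\theta(F)$, $F\in\fa$, would therefore have bounded degree. However, $F_d\in\fa$ for every even $d\geq2$. Since $O/uO\neq0$, the polynomial $\theta(F_d)$ has degree $d$.
\end{proof}

Together with Lemma \ref{kernel}, this proves Theorem \ref{thmA}.

\begin{Rem}\label{fibers}
Let $\Lambda=\Z[t]$, $u=t$ and $v=t+p$ for a prime $p$, and consider the action \eqref{action} of $\Ga$ on $k[t,X,Y,Z]$ for a field $k$. If $p\neq0$ in $k$, its ring of invariants is $k[t,G,H]$. If $p=0$ in $k$, then $h'(X)=t^2\eta$ with $\eta\in k[t,X]$. The action fixes $t$, $X$ and $Z-\eta Y$, and sends $Y$ to $Y-t^2\tau$. So in both cases the invariants form a polynomial ring in three variables.
\end{Rem}

\section{Comparing valuations by means of balls}\label{sec:balls}

The purpose of this section is Lemma \ref{one polynomial}. It says that, under a suitable hypothesis, an inequality between two valuations of a polynomial ring can be tested on a single polynomial.

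Let $(\cK,\nu)$ be a complete valued field of rank one and characteristic zero. Let $\Omega$ be an algebraic closure of $\cK$, with the unique extension of $\nu$. By a \emph{point} we mean an element $z$ of some rank-one valued field extension of $\cK$. After enlarging that field we may assume that it contains $\Omega$, and we still write $\nu$ for its valuation. Different points may lie in different extensions.

For $c\in\Omega$, let $F_c\in\cK[T]$ be the minimal polynomial of $c$. For a point $z$, put
$$d(z,c)=\max\{\nu(z-\sigma c)\mid\sigma\in\Gal(\Omega/\cK)\}\in\R\cup\{\infty\}.$$
Thus $d(z,c)\geq\delta$ means that $z$ lies in a conjugate of the ball $\{y\mid\nu(y-c)\geq\delta\}$. Since the Galois group preserves $\nu$, for $b,c\in\Omega$ we have
\begin{equation}\label{ultrametric}
d(b,c)=d(c,b)\qquad\text{and}\qquad d(z,c)\geq\min\{d(z,b),d(b,c)\}.
\end{equation}

\begin{Lem}\label{level sets}
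Let $z,z'$ be points and let $c\in\Omega$. Then $\nu(F_c(z))\leq\nu(F_c(z'))$ if and only if $d(z,c)\leq d(z',c)$.
\end{Lem}

\begin{proof}
Let $c=c_1,\ldots,c_m$ be the roots of $F_c$, and choose $\sigma$ with $\nu(z-\sigma c)=d(z,c)$. By the ultrametric inequality and the maximality of $d(z,c)$, we have $\nu(z-\sigma c_i)=\min\{d(z,c),\nu(c-c_i)\}$ for all $i$. Hence
$$\nu(F_c(z))=\sum_{i=1}^m\min\{d(z,c),\nu(c-c_i)\}.$$
The right-hand side is a strictly increasing function of $d(z,c)$, because the first term is $d(z,c)$ itself.
\end{proof}

\begin{Lem}\label{one polynomial}
Let $b\in\Omega$, and let $z,z'$ be points such that
\begin{enumerate}
\item[\upshape (i)] $\nu(F(z))\leq\nu(F(b))$ for every $F\in\cK[T]$;
\item[\upshape (ii)] $\nu(F_b(z))\leq\nu(F_b(z'))$.
\end{enumerate}
Then $\nu(F(z))\leq\nu(F(z'))$ for every $F\in\cK[T]$.
\end{Lem}

\begin{proof}
Let $c\in\Omega$. By Lemma \ref{level sets}, condition (i) gives $d(z,c)\leq d(b,c)$, and condition (ii) gives $d(z,b)\leq d(z',b)$. Applying \eqref{ultrametric} twice, we get
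\begin{align*}
d(z,b)&\geq\min\{d(z,c),d(c,b)\}=d(z,c),\\
d(z',c)&\geq\min\{d(z',b),d(b,c)\}\geq d(z,c).
\end{align*}
By Lemma \ref{level sets} again, the required inequality holds for $F_c$. Every polynomial is a constant times a product of such polynomials.
\end{proof}

\section{Integral elements of toric subalgebras}\label{sec:toric}

We now prove the finiteness theorem on which Theorem \ref{thmB} rests. We first work over a discrete valuation ring (\S\ref{local}) and then over a Dedekind domain (\S\ref{global}). In this section $K$ is a field of characteristic zero.

\begin{Def}\label{def toric}
A $K$-domain $S$ is a \emph{toric surface algebra} if there are algebraically independent elements $f,g\in\Frac S$ and integers $N\geq1$ and $q\geq0$ such that
\begin{equation}\label{toric form}
S=\bigoplus_{j\geq0,\ Na\geq qj}K f^ag^j .
\end{equation}
\end{Def}

Here $a$ and $j$ are integers. The case $q=0$ is the polynomial ring $K[f,g]$. More generally, let $C$ be a strictly convex rational cone of dimension two in a lattice of rank two. In a suitable basis, the rays of $C$ are spanned by $(1,0)$ and $(q,N)$ with $N\geq1$ and $q\geq0$. So the algebra of the monoid of lattice points of $C$ is a toric surface algebra. Note that $f\in S$, $f^qg^N\in S$ and $S[1/f]=K[f,1/f][g]$.

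\subsection{The local case}\label{local}

The idea is to restrict to a curve on which $f$ is nonconstant modulo $\pi$. An approximate equation $Q$ of its image will play the role of the single polynomial in Lemma \ref{one polynomial}.

\begin{Prop}\label{toric local}
Let $V$ be a discrete valuation ring with fraction field $K$, let $S\subseteq K[\bx]$ be a toric surface algebra, and let $A=S\cap V[\bx]$. Then there are $t,Q\in A$ such that $A$ is a finite $V[t,Q]$-module.
\end{Prop}

\begin{proof}
Write $S$ as in \eqref{toric form}. Let $\pi$ be a uniformizer of $V$, let $\kappa$ be the residue field, and let $\nu$ be the Gauss valuation of $K(\bx)$. Thus $A=\{F\in S\mid\nu(F)\geq0\}$. Multiplying $g$ by a power of $\pi$, we may assume that $\nu(g)\geq0$.

Let $t$ be the multiple of $f-f(0)$ by a power of $\pi$ for which $\nu(t)=0$. Then $t\in A$, $K[t]=K[f]$, and $t$ is nonconstant modulo $\pi$. So $\nu$ restricts to the Gauss valuation of $K(t)$. Let $\cK$ be the completion of $K(t)$, and let $\cT=\widehat K\langle t\rangle\subseteq\cK$. We regard $g$ as a point in the sense of Section \ref{sec:balls}, lying in the completion of $K(\bx)$.

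\smallskip
\emph{Step 1: restriction to a curve.}
Define a $K$-homomorphism $\varphi\colon K[\bx]\to K[s]$ by $\varphi(x_i)=s^{M^i}$, where $M>\deg t$. Distinct monomials of $t$ are sent to distinct powers of $s$, so $\varphi(t)$ is nonconstant modulo $\pi$. We identify $t$ with $\varphi(t)$. By \S\ref{gauss}, the completion $\cK'$ of $K(s)$ for the Gauss valuation is then a finite extension of $\cK$.

The map $\varphi$ extends to $S[1/f]$, and we put $b=\varphi(g)\in K[s][1/f]$. We claim that
\begin{equation}\label{below curve}
\nu(F(g))\leq\nu(F(b))\qquad\text{for every }F\in\cK[T].
\end{equation}
Indeed, $\varphi$ does not decrease the Gauss valuation of a polynomial. If $F\in K(t)[T]$, then $cF(g)\in S\subseteq K[\bx]$ for some nonzero $c\in K[t]$, and the inequality follows. The general case follows by approximating the coefficients of $F$. In particular, $\nu(b)\geq0$.

\smallskip
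\emph{Step 2: the equation of the curve.}
Let $P=T^m+c_1T^{m-1}+\cdots+c_m$ be the $N$th power of the characteristic polynomial of $b$ for the extension $\cK'/\cK$. Then $N$ divides $m$, $P$ is a power of $F_b$, and $\nu(c_j)\geq0$ for all $j$.

By \S\ref{gauss}, a basis of $\widehat K\langle s\rangle$ over $\cT$ is also a basis of $\cK'$ over $\cK$. Hence $c_j\in\cT[1/f]$. For the same reason, the characteristic polynomial of $f^qb^N=\varphi(f^qg^N)\in K[s]$ has coefficients in $\cT$. So $f^q\beta^N$ is integral over $\cT$ for every root $\beta$ of $P$. It follows that $f^{qj}c_j^N$ is integral over $\cT$, and so lies in $\cT$. Since $f$ is a unit or a prime element of the principal ideal domain $\cT$, we conclude that
\begin{equation}\label{poles}
f^{\lfloor qj/N\rfloor}c_j\in\cT\qquad(1\leq j\leq m).
\end{equation}

Put $\lambda=\nu(P(g))\geq0$. We claim that $\lambda$ is finite. Otherwise $g$ is algebraic over $\cK$, so the residue field of $K(t,g)$ has transcendence degree $1$ over $\kappa$. The field $K(\bx)$ has transcendence degree $n-2$ over $K(t,g)$. Its residue field would then have transcendence degree at most $n-1$ over $\kappa$, whereas this field is $\kappa(\bx)$.

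\smallskip
\emph{Step 3: the element $Q$.}
By \eqref{poles} and the density of $K[t]$ in $\cT$, we can choose $c_j'\in f^{-\lfloor qj/N\rfloor}K[f]$ with $\nu(c_j-c_j')>\lambda$. Put $P'=T^m+c_1'T^{m-1}+\cdots+c_m'$. Then $\nu(P'(g))=\lambda$. Define
$$Q=\pi^{i}f^{qm/N}P'(g),$$
where $i\in\Z$ is chosen so that $\nu(Q)=0$. In $Q$, the coefficient of $g^{m-j}$ is a polynomial in $f$ divisible by $f^a$, where $a=qm/N-\lfloor qj/N\rfloor$. As $Na\geq q(m-j)$, we have $Q\in S$, and hence $Q\in A$.

Put $y=f^{q/N}g$, for a fixed root $f^{1/N}$. Then $S\subseteq K[f^{1/N},y]$, and
$$\pi^{-i}Q=y^m+\sum_{j=1}^m f^{qj/N}c_j'\,y^{m-j}$$
is a monic polynomial in $y$ over $K[f^{1/N}]$. Therefore $S$ is integral over $K[t,Q]$. In particular, $t$ and $Q$ are algebraically independent, and $K(f,g)$ is a finite extension of $K(t,Q)$.

\smallskip
\emph{Step 4: integrality.}
Let $\nu_0$ be the Gauss valuation of $K(t,Q)$ with respect to $t$ and $Q$, and let $\nu_1$ be any extension of $\nu_0$ to $K(f,g)$. Then $\nu_1$ agrees with $\nu$ on $K(t)$ and $\nu_1(Q)=0$, so $\nu_1(P'(g))=\lambda\geq0$. The coefficients of the monic polynomial $P'$ have nonnegative valuation, and thus $\nu_1(g)\geq0$.

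The completion of $K(f,g)$ for $\nu_1$ contains $\cK$. Let $z'$ be the point given by $g$ in this completion. By the choice of the $c_j'$, the valuation of $P(z')$ is $\lambda$. Since $P$ is a power of $F_b$, condition (ii) of Lemma \ref{one polynomial} holds for $z=g$ and this $z'$. Condition (i) is \eqref{below curve}. We conclude that $\nu\leq\nu_1$ on $K(t)[g]$, which contains $S$.

Now let $F\in A$. We have shown that $\nu_1(F)\geq0$ for every extension $\nu_1$ of $\nu_0$. So $F$ is integral over the valuation ring of $\nu_0$. By Step 3 it is also integral over $K[t,Q]$. The minimal polynomial of $F$ over $K(t,Q)$ therefore has coefficients in the intersection of these two normal rings, which is $V[t,Q]$.

Thus $A$ lies between $V[t,Q]$ and its integral closure in $K(f,g)$. This closure is a finite $V[t,Q]$-module, because $V[t,Q]$ is Noetherian and normal and the field extension is finite and separable. Hence $A$ is a finite $V[t,Q]$-module.
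\end{proof}

\subsection{The global case}\label{global}

\begin{Thm}\label{toric global}
Let $R$ be a Dedekind domain with fraction field $K$ of characteristic zero, and let $S\subseteq K[\bx]$ be a toric surface algebra. Then $A=S\cap R[\bx]$ is a finitely generated $R$-algebra.
\end{Thm}

\begin{proof}
Write $S$ as in \eqref{toric form}, and let $\mathcal M$ be the set of monomials $f^ag^j$ occurring there. It is a finitely generated monoid, so $\mathcal M\subseteq R[1/c][\bx]$ for some nonzero $c\in R$. The polynomials $f$ and $f^qg^N$ are algebraically independent, so their Jacobian matrix has a nonzero $2\times2$ minor. Replacing $c$ by a multiple, we may assume that this minor is nonzero modulo every maximal ideal $\fp$ of $R$ with $c\notin\fp$.

Fix such a $\fp$. The reductions of $f$ and $f^qg^N$ are algebraically independent over $R/\fp$. Hence $f$ and $g$ are units for the Gauss valuation at $\fp$, with algebraically independent residues. So the elements of $\mathcal M$ are linearly independent modulo $\fp$. This means that $A_\fp=S\cap R_\fp[\bx]$ is the $R_\fp$-span of $\mathcal M$. Consequently $A[1/c]$ is the $R[1/c]$-span of $\mathcal M$, which is a finitely generated algebra.

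Only finitely many maximal ideals $\fp$ contain $c$. For each of them, $A_\fp$ is finitely generated over $R_\fp$ by Proposition \ref{toric local}. Choose a finite subset of $A$ which generates $A[1/c]$ over $R[1/c]$ and each of these $A_\fp$ over $R_\fp$. The $R$-subalgebra that it generates agrees with $A$ locally at every maximal ideal of $R$, and so is equal to $A$.
\end{proof}

\section{Groups of automorphisms in three variables}\label{sec:three}

We first show that the relevant rings of invariants over $\C$ are toric (\S\ref{complex}), and then apply Theorem \ref{toric global} (\S\ref{proof B}).

\subsection{Invariants of transcendence degree two}\label{complex}

\begin{Prop}\label{invariants toric}
Let $\Gamma$ be an infinite group of $\C$-automorphisms of $B=\C[x,y,z]$. Suppose that $S=B^\Gamma$ has transcendence degree two over $\C$ and is algebraically closed in $B$. Then $S$ is a toric surface algebra over $\C$.
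\end{Prop}

\begin{proof}
Let $L=\Frac S$ and $B_L=(S\setminus\{0\})^{-1}B$. Since $\Gamma$ fixes $L$, we have $L\cap B=S$. The ring $B_L$ is a normal affine $L$-domain of dimension one, and $L$ is algebraically closed in it. So it is the coordinate ring of a smooth, geometrically integral affine curve $C$ over $L$, on which $\Gamma$ acts faithfully.

Suppose first that $B_L^\times=L^\times$. If $a,b\in B$ and $ab\in S\setminus\{0\}$, then $a$ and $b$ are units of $B_L$, so they lie in $L\cap B=S$. Thus $S$ is factorially closed in $B$. By Theorem \ref{known}(3), it is a polynomial ring in two variables.

Suppose now that $B_L$ has a unit which is not in $L$. Then $C$ has at least two geometric points at infinity. As its group of automorphisms is infinite, $C$ has genus zero and exactly two such points. They are the zero and the pole of the unit, so both are rational over $L$. Hence $B_L=L[\eta,\eta^{-1}]$, and we may take $\eta\in B$.

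Let $\Gamma_1\subseteq\Gamma$ be the subgroup, of index at most two, which fixes both points at infinity. It acts by $\gamma(\eta)=\chi(\gamma)\eta$ for an injective homomorphism $\chi\colon\Gamma_1\to L^\times$. For every $i\in\Z$ we have $\chi(\gamma)^i\eta=\gamma^i(\eta)\in B$. Since $B$ is factorial, $\chi(\gamma)$ is a unit of $B$, that is, $\chi(\gamma)\in\C^\times$.

The group $\Gamma_1$ is infinite, so the characters $\chi^i$, $i\in\Z$, are distinct. As $B$ is a $\Gamma_1$-stable $\C$-subspace of $\bigoplus_i L\eta^i$, it follows that
$$B=\bigoplus_{i\in\Z}\,(B\cap L\eta^i).$$
This is a $\Z$-grading of $B$ whose part of degree zero is $S$. By Theorem \ref{known}(4), we may assume that $x,y,z$ are homogeneous. Then $S$ is spanned by the monomials of degree zero. Their exponents are the points with nonnegative coordinates in a sublattice of $\Z^3$ of rank two. Since $S$ has transcendence degree two, they are the lattice points of a strictly convex rational cone of dimension two. So $S$ is a toric surface algebra.
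\end{proof}

\subsection{Proof of the main results}\label{proof B}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $A=\Z[x,y,z]^\Gamma$. For every field $k$ of characteristic zero, $A\otimes k=k[x,y,z]^\Gamma$; moreover $A=(A\otimes\Q)\cap\Z[x,y,z]$. If $\Gamma$ is finite, we apply Theorem \ref{known}(1). So assume that $\Gamma$ is infinite. Then $\Q(x,y,z)$ is not a finite extension of $\Frac A$, and the transcendence degree $r$ of $A\otimes\Q$ over $\Q$ is at most two.

If $r=0$, then $A=\Z$. If $r=1$, then $A\otimes\Q$ is normal, so it is equal to $\Q[f]$ by Theorem \ref{known}(2). We may take $f$ to be a primitive polynomial in $\Z[x,y,z]$ with $f(0)=0$. Then $f$ is nonconstant modulo every prime, and so $A=\Z[f]$.

Let $r=2$, and let $S$ be the algebraic closure of $A\otimes\C$ in $\C[x,y,z]$. The field $\Frac S$ is a finite extension of $\Frac(A\otimes\C)$ and is stable under $\Gamma$. So a normal subgroup $\Gamma_0$ of finite index acts trivially on $S$. The ring $\C[x,y,z]^{\Gamma_0}$ contains $S$ and is integral over $A\otimes\C$, so it is equal to $S$. Now $A$ is the ring of invariants of the finite group $\Gamma/\Gamma_0$ acting on $\Z[x,y,z]^{\Gamma_0}$. By Theorem \ref{known}(1), we may therefore replace $\Gamma$ by $\Gamma_0$ and assume that $A\otimes\C=S$.

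By Proposition \ref{invariants toric}, $A\otimes\C\cong\C[\mathcal M]$ for a monoid $\mathcal M$ of the form occurring in \eqref{toric form}. In particular, $A\otimes\Q$ is finitely generated over $\Q$, and the isomorphism is defined over a finitely generated $\Q$-subalgebra of $\C$. Reducing modulo a maximal ideal of this subalgebra, we get $A\otimes K\cong K[\mathcal M]$ for some number field $K$. Let $R$ be the ring of integers of $K$. Since $R$ is a free $\Z$-module,
$$A\otimes R=(A\otimes K)\cap R[x,y,z].$$
By Theorem \ref{toric global}, this is a finitely generated $R$-algebra. It is then generated by finitely many elements of $A$, and by faithful flatness these elements generate $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(a) $\Rightarrow$ (b). For $n=3$ this is Theorem \ref{thmB}. If $n<3$, let the group act trivially on $3-n$ further variables. The original ring of invariants is a quotient of the new one.

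(b) $\Rightarrow$ (c). Let $D$ be a locally nilpotent derivation. Choose an integer $c\geq1$ such that the finitely many nonzero polynomials $c^jD^j(x_i)/j!$ have integer coefficients. Then $\exp(cD)$ is an automorphism of $\Z[\bx]$. If it fixes $F$, the polynomial $\exp(\tau cD)(F)-F$ in $\tau$ vanishes at every integer, so $D(F)=0$. Hence its ring of invariants is $\ker D$.

(c) $\Rightarrow$ (a). If $n\geq4$, extend the derivation of Theorem \ref{thmA}, with $R=\Z$, by zero on $n-4$ further variables. Its kernel is a polynomial ring over a non-Noetherian ring, so it is not finitely generated.
\end{proof}

\end{document}
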